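\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,tabularx,enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist{itemsep=2pt,topsep=3pt,leftmargin=*}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathsf S}
\newcommand{\Z}{\mathsf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
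\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\dd}{\mathrm d}
\title{Equality in the Entropy Photon-Number Inequality\\
for Beam Splitters and Amplifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The entropy photon-number inequality is the sharp form of the bosonic
entropy power inequality. It was recently proved for beam splitters, and
its optimizers are known when the two inputs have the same entropy.
We classify the remaining optimizers. For finite-energy inputs of
different entropies on any number of modes, equality holds exactly when
the inputs are thermal states subjected to a common symplectic
transformation and arbitrary displacements. We also prove the inequality
for two-mode squeezing and find its equality class. It follows that
displaced thermal states are the only minimizers of output entropy, at
fixed input entropy, for all tensor powers of thermal attenuators and
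amplifiers. The main step shows that, at an optimizer, a quadrature can
change an eigenvalue of an input or output state only by a fixed ratio.
Commutation with the discarded output then forces Gaussianity.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $A$ and $B$ be independent $m$-mode bosonic systems with annihilation
operators $a_j$ and $b_j$. A beam splitter or a two-mode squeezer
produces an output $C$ with modes
\begin{equation}\label{eq:mixing}
 c_j=\begin{cases}
 \sqrt\eta\,a_j+\sqrt{1-\eta}\,b_j,&0<\eta<1,\\
 \sqrt\eta\,a_j+\sqrt{\eta-1}\,b_j^\dagger,&\eta>1.
 \end{cases}
\end{equation}
Put $g(x)=(x+1)\log(x+1)-x\log x$ and $N(X)=g^{-1}(S(X)/m)$, where $S$
is the von Neumann entropy in nats. Thus $N(X)$ is the photon number per
mode of the thermal state whose entropy is $S(X)$. The entropy
photon-number inequality (EPnI) and its amplifier counterpart read
\begin{align}
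 N(C)&\geq\eta N(A)+(1-\eta)N(B),&&0<\eta<1,\label{eq:epni}\\
 N(C)&\geq\eta N(A)+(\eta-1)\bigl(N(B)+1\bigr),&&\eta>1.\label{eq:amp}
\end{align}
Thermal inputs attain both bounds at every pair of temperatures.
Which other inputs do?

Guha, Erkmen, and Shapiro~\cite{GES} conjectured \eqref{eq:epni}; the
review~\cite{Review} surveys this and related conjectures. The weaker
linear and exponential quantum entropy power inequalities (qEPIs) are due
to K\"onig and Smith~\cite{KS} and to De Palma, Mari, and
Giovannetti~\cite{DPMG}. Li~\cite{Li} showed that either beam-splitter
qEPI is an equality precisely for Gaussian inputs with a common
covariance matrix. A recent manuscript of OpenAI~\cite{OAI} proves
\eqref{eq:epni} for finite-energy inputs. That manuscript asserts
attainment by thermal states but not uniqueness, and it makes no claim
for amplifiers. To our knowledge, both the equality problem for
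\eqref{eq:epni} and the inequality \eqref{eq:amp} have remained open.
We settle both.

\subsection{Main results}

Throughout, inputs have finite mean photon number and may be entangled
across their own modes. We write $V_X$ for a covariance matrix, with
vacuum value $I/2$, and $\Z=\operatorname{diag}(1,-1,\ldots,1,-1)$ for
the reflection of all momenta.

\begin{theorem}[Equality for beam splitters]\label{thm:bs}
Let $m\geq1$ and $0<\eta<1$. Independent finite-energy inputs give
equality in \eqref{eq:epni} if and only if both are Gaussian and one of
the following holds:
\begin{enumerate}[label=(\roman*)]
\item $V_A=V_B$;
\item $V_A=(N(A)+\frac12)\Sp\Sp^T$ and $V_B=(N(B)+\frac12)\Sp\Sp^T$ for
one symplectic matrix $\Sp$.
\end{enumerate}
There is no condition on the displacements.
\end{theorem}

Since $g$ is strictly concave, a pair attains the linear qEPI exactly
when it attains \eqref{eq:epni} and $S(A)=S(B)$. Li's theorem is
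therefore the equal-entropy case of Theorem~\ref{thm:bs}, and we use it
for that case. The new assertion concerns $S(A)\neq S(B)$, including a
pure input. Here the equality class is more rigid: each input must have
a single symplectic eigenvalue, repeated $m$ times.

\begin{theorem}[The amplifier inequality and its equality class]\label{thm:amp}
Let $m\geq1$ and $\eta>1$. Inequality \eqref{eq:amp} holds for all
independent finite-energy inputs. It is an equality if and only if both
inputs are Gaussian and, for one symplectic matrix $\Sp$,
\[
 V_A=(N(A)+\tfrac12)\Sp\Sp^T,\qquad \Z V_B\Z=(N(B)+\tfrac12)\Sp\Sp^T.
\]
\end{theorem}

Let $\tau_N$ be the $m$-mode thermal state with $N$ photons per mode.
Fixing $\rho_B=\tau_N$ gives the $m$th tensor power of a thermal
attenuator or amplifier.

\begin{corollary}[Constrained minimum output entropy]\label{cor:cmoe}
Fix $\eta>0$ with $\eta\ne1$, fix $N,N'\geq0$, and let $\rho_B=\tau_N$.
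Among finite-energy states $\rho_A$ with $S(A)=mg(N')$, the minimum of
$S(C)$ is
\[
 mg\bigl(\eta N'+|1-\eta|N+\max\{\eta-1,0\}\bigr).
\]
The minimizers are exactly the displacements of $\tau_{N'}$.
\end{corollary}

For attenuators the value is in~\cite{OAI} and uniqueness is new. For
amplifiers the value was known for one mode~\cite{DTG}, for zero input
entropy~\cite{GHG}, and for entanglement-breaking channels~\cite{DP19}.
Beigi and Mehrabi~\cite{BM} reduce the general amplifier case to a qubit
conjecture, and note that \eqref{eq:epni} does not directly give it.
For uniqueness of coherent states at zero input entropy, see~\cite{MGH}.

\subsection{A first calculation: squeezed thermal inputs}\label{sec:first}

A Gaussian state with covariance $\nu\Sp\Sp^T$ has entropy photon number
$\nu-\frac12$. Suppose that the inputs are Gaussian, that
$V_A=\nu_A\Sp\Sp^T$, and that $V_B$ (or $\Z V_B\Z$, if $\eta>1$) equals
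$\nu_B\Sp\Sp^T$. Then
\[
 V_C=\bigl(\eta\nu_A+|1-\eta|\nu_B\bigr)\Sp\Sp^T,
\]
which is equality in \eqref{eq:epni} or \eqref{eq:amp}. In case~(i) of
Theorem~\ref{thm:bs} we have $V_C=V_A=V_B$. This proves the ``if'' parts
of both theorems.

For these inputs, the two outputs of a beam splitter have cross
covariance $\sqrt{\eta(1-\eta)}\,(\nu_B-\nu_A)\Sp\Sp^T$. They are
correlated whenever $\nu_A\neq\nu_B$. The route of~\cite{Li}, through
independent outputs and the Darmois--Skitovich theorem, is thus not
available. We use a spectral feature instead: the eigenvalues of a
thermal state are geometric in the photon number, and a quadrature
changes the photon number by one.

Let $N>0$ and $q=N/(N+1)$. We call a centered finite-energy state $\rho$
a \emph{ladder state with parameter $N$} if every linear combination $L$
of quadratures satisfies
\begin{equation}\label{eq:ladder}
 L\ker(\rho-\lambda)\subseteq
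 \ker(\rho-q\lambda)\oplus\ker(\rho-\lambda/q)\qquad(\lambda>0).
\end{equation}
A ladder state with parameter $0$ is any centered pure state of finite
energy.

\subsection{Related work and the proof idea}

Our variational argument builds on~\cite{OAI}. From that work we take
the use of penalized minimizers, the combination of their Hessian bound
with a variance inequality, and the pairing of their stationarity
equation with thermal relaxation. The quadratic form of
Lemma~\ref{lem:square}, its auxiliary weight, and the Stieltjes
representation of Lemma~\ref{lem:stieltjes} also come from there. We
include proofs of what we use. In particular, our argument recovers
\eqref{eq:epni}, for which we claim no novelty.

Three additions are needed for equality. First, the auxiliary weight
turns out to contract \emph{strictly}, unless a beam splitter receives
inputs of equal entropy. This leaves a remainder that vanishes only on
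ladder states. Second, a given optimizer need not a priori be faithful or
have finite Fisher information. We therefore approximate it by minimizers
of finite-dimensional problems with a distance penalty, in the spirit of
the selection principle of Cicalese and Leonardi~\cite{CL}. The
truncation errors decay polynomially in the cutoff, while the output
entropy production grows only logarithmically, so the penalty can be
chosen between these scales. Third, we show algebraically that ladder
inputs with a ladder output are Gaussian. A sign convention lets us treat
the amplifier at the same time, and the same analysis identifies the
minimum that gives \eqref{eq:amp}.

Section~\ref{sec:conv} fixes notation and introduces an affine deficit.
Section~\ref{sec:ladder} derives the ladder property, and
Section~\ref{sec:gauss} deduces Gaussianity and the theorems.
Section~\ref{sec:disc} lists what remains open. Truncation estimates and
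the Stieltjes representation are proved in the appendices.

\section{Conventions and the affine deficit}\label{sec:conv}

\subsection{Bosonic systems and entropy}

The quadrature vector is $R=(Q_1,P_1,\ldots,Q_m,P_m)^T$, with
$a_j=(Q_j+iP_j)/\sqrt2$, and the photon number is
$H=\frac12R^TR-\frac m2$; see~\cite{Weedbrook}. A state is centered if
$\Tr\rho R=0$. If $\rho$ has finite energy and $L$ is linear in $R$, then
$L\rho^{1/2}$ is Hilbert--Schmidt, and $\rho L$ denotes
$(L^\dagger\rho)^\dagger$. For operators we put
$\ip F{F'}=\Tr F^\dagger F'$.

The set of states with $\Tr\rho H\leq\mathsf E$ is compact in trace norm.
On this set first moments are continuous, the energy is lower
semicontinuous, and $S(\rho)\leq mg(\mathsf E/m)$. If two states in it
satisfy $\frac12\norm{\rho-\sigma}_1\leq\epsilon\leq1$,
then~\cite[Lemma~15]{Winter}
\begin{equation}\label{eq:winter}
 |S(\rho)-S(\sigma)|\leq2\epsilon m\,g\bigl(\mathsf E/(m\epsilon)\bigr)
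 +h_2(\epsilon),
\end{equation}
where $h_2$ is the binary entropy.

\subsection{The two couplings}

The label $J$ ranges over $A,B$, and $X$ ranges over $A,B,C$. Set
\[
 \eta_A=\eta,\qquad\eta_B=|1-\eta|,\qquad\eps_A=\eps_C=1,\qquad
 \eps_B=\eps_E=\operatorname{sgn}(1-\eta),
\]
where $E$ is the discarded output. For each system let $\tilde R=R$ if
its sign is $1$, and $\tilde R=\Z R$ otherwise. A tilde on a covariance
matrix refers to $\tilde R$. Both couplings then take the form
\begin{equation}\label{eq:outputs}
 \tilde R_C=\sqrt{\eta_A}\tilde R_A+\sqrt{\eta_B}\tilde R_B,\qquad
 \tilde R_E=-\eps_B\sqrt{\eta_B}\tilde R_A+\sqrt{\eta_A}\tilde R_B.
\end{equation}
We regard operators of $C$ and $E$ as commuting operators on the input
space. Put $d_{X,j}=(\tilde R_{X,2j-1}+i\tilde R_{X,2j})/\sqrt2$. This is
an annihilation operator if $\eps_X=1$ and a creation operator otherwise.

Let $\B$ be the channel from $AB$ to $C$. Given inputs
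$\sigma_A,\sigma_B$ with output $\omega$, write
$\B_A(T)=\B(T\otimes\sigma_B)$ and $\B_B(T)=\B(\sigma_A\otimes T)$.
For $L_X=\xi^T\tilde R_X$ with $\xi\in\C^{2m}$,
\begin{equation}\label{eq:comm}
 \B_J([L_J,\sigma_J])=\eps_J\sqrt{\eta_J}\,[L_C,\omega],\qquad
 \sum_J\sqrt{\eta_J}\,\B_J(\{L_J,\sigma_J\})=\{L_C,\omega\}.
\end{equation}
The first identity holds because $L_J-\eps_J\sqrt{\eta_J}L_C$ acts on
$E$, and the second because $L_C=\sum_J\sqrt{\eta_J}L_J$ acts on $C$.

\subsection{The affine deficit}

A \emph{parameter pair} is a point $N=(N_A,N_B)$ of $[0,\infty)^2$. It
need not be related to the entropies of the inputs. Define
$\nu_J=N_J+\frac12$, and
\[
 \nu_C=\sum_J\eta_J\nu_J,\qquad N_C=\nu_C-\tfrac12,\qquad
 u_X=\nu_X-\tfrac{\eps_X}2,\qquad v_X=\nu_X+\tfrac{\eps_X}2.
\]
Since $\sum_J\eps_J\eta_J=1$, we have
\begin{equation}\label{eq:uv}
 u_C=\sum_J\eta_Ju_J,\qquad v_C=\sum_J\eta_Jv_J.
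\end{equation}
The logarithmic mean $\Lambda(x,y)=(x-y)/\log(x/y)$ satisfies
\begin{equation}\label{eq:means}
 \Lambda=\int_0^1x^sy^{1-s}\,\dd s,\qquad
 \frac1\Lambda=\int_0^1\frac{\dd s}{sx+(1-s)y},\qquad
 \frac{xy}\Lambda=\int_0^1\frac{\dd s}{s/x+(1-s)/y}.
\end{equation}
Both $\Lambda$ and $xy/\Lambda$ extend continuously by zero to the axes.
Let $t_X=\Lambda(u_X,v_X)=1/g'(N_X)$ be the temperature of $\tau_{N_X}$.
The affine deficit and the excess energy of an input pair are
\begin{align}
 \D_N&=t_C\bigl[S(C)-mg(N_C)\bigr]
   -\sum_J\eta_Jt_J\bigl[S(J)-mg(N_J)\bigr],\label{eq:D}\\
 \E_N&=\sum_J\eta_J\bigl(\Tr\rho_JH-mN_J\bigr).\notag
\end{align}
If $N_J=N(J)$ and $N_C>0$, then $\D_N\geq0$ is the inequality
\eqref{eq:epni} or \eqref{eq:amp}.

Call $N$ \emph{degenerate} if $\eta<1$ and $N_A=N_B$. In every other case
$N_C>0$, and the vectors $(u_A,v_A)$ and $(u_B,v_B)$ are not
proportional. Weighted geometric and harmonic means are strictly
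superadditive on nonproportional vectors. Hence \eqref{eq:uv} and
\eqref{eq:means} give, for nondegenerate $N$,
\begin{equation}\label{eq:slack}
 \sum_J\eta_Jt_J<t_C,\qquad
 \sum_J\eta_J\frac{u_Jv_J}{t_J}<\frac{u_Cv_C}{t_C}.
\end{equation}
These two strict inequalities are the source of rigidity.

\subsection{Thermal relaxation}

With $\mathsf D[d]T=dTd^\dagger-\frac12\{d^\dagger d,T\}$, define
\[
 \partial_{X,j}T=\eps_X\bigl(v_Xd_{X,j}T-u_XTd_{X,j}\bigr),\qquad
 \LL_X=\sum_j\bigl(v_X\mathsf D[d_{X,j}]+u_X\mathsf D[d_{X,j}^\dagger]\bigr).
\]
For either sign, $\LL_X$ is the generator of relaxation to $\tau_{N_X}$.
For inputs of bounded photon number,
\begin{equation}\label{eq:intertwine}
 \partial_{C,j}\omega=\sum_J\sqrt{\eta_J}\,\B_J(\partial_{J,j}\sigma_J),
 \qquad\LL_C\omega=\sum_J\B_J(\LL_J\sigma_J).
\end{equation}
The first identity follows from \eqref{eq:comm}, since
$\partial T=\eps\nu[d,T]+\frac12\{d,T\}$. For the second, let
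$\chi_T(\xi)=\Tr Te^{i\xi^T\tilde R}$. Then $\LL_X$ acts on $\chi$ as
$-\frac12(\xi\cdot\nabla+\nu_X|\xi|^2)$, and
$\chi_\omega(\xi)=\prod_J\chi_{\sigma_J}(\sqrt{\eta_J}\xi)$.

\begin{table}[t]
\caption{Recurring symbols}
\centering
\begin{tabularx}{\textwidth}{@{}lX@{}}
\toprule
Symbol&Meaning\\
\midrule
$N(X)$; $N_X,\nu_X,t_X$&Entropy photon number; thermal reference parameters\\
$\D_N,\ \E_N$&Affine deficit and excess energy\\
$x,y,\ell,z_1,z_2,h,k,w$&Weights on pairs of eigenvectors\\
$\Pi,\ \hat d$&Projection onto $H\leq n$; truncated mode operator\\
$I_X,\ G_X$&Entropy production and its remainder operator\\
$L^\pm,\ L^\circ$&Ladder components of a quadrature; its conjugate\\
\bottomrule
\end{tabularx}
\end{table}

\section{Optimizers are ladder states}\label{sec:ladder}

We begin with two finite-dimensional lemmas. In them, $N_A,N_B>0$ and
$\sigma_A,\sigma_B,\sigma_C$ are positive definite matrices.

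\subsection{A strict comparison of weights}

Write matrices on $X$ in an eigenbasis of $\sigma_X$, with eigenvalues
$\lambda_\alpha$. To the entry $(\alpha,\beta)$ attach
\[
 x=\lambda_\alpha,\quad y=\lambda_\beta,\quad\ell=\Lambda(x,y),\quad
 z_1=\frac{u_X}{t_X}\ell,\quad z_2=\frac{v_X}{t_X}\ell,\quad
 h=\frac{xy}\ell,\quad k=\frac{z_1z_2}\ell.
\]
Note that $\Lambda(z_1,z_2)=\ell$ and $h,k\leq\ell$. For a function $f$
of these quantities, $f\cdot F$ is the entrywise product, and
$\norm F_f^2=\sum_{\alpha,\beta}f\,|F_{\alpha\beta}|^2$. For instance,
$\norm F_y^2=\Tr\sigma_XF^\dagger F$ and
$\norm F_x^2=\Tr\sigma_XFF^\dagger$.

\begin{lemma}[{\cite[Sec.~3.2]{OAI}}]\label{lem:stieltjes}
Define $\phi$ on $(0,1]$ by $\phi(s^2/\sinh^2s)=s\coth s$. There is a
nonzero positive measure $\mu$ on $[0,\infty)$ with
$-\phi'(\zeta)=\int(\zeta+r)^{-1}\mu(\dd r)<\infty$ for $0<\zeta\leq1$.
\end{lemma}

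A proof is in Appendix~\ref{app:stieltjes}. Define a weight $w>0$ by
\begin{equation}\label{eq:w}
 \frac1w=2\int\frac{\mu(\dd r)}{\Lambda(h+r\ell,\,k+r\ell)}.
\end{equation}
Taking $s=\frac12\log(y/x)$ gives $x+y=2\ell\phi(h/\ell)$, and likewise
$z_1+z_2=2\ell\phi(k/\ell)$. Integrating $\phi'$ between $h/\ell$ and
$k/\ell$ therefore yields
\begin{equation}\label{eq:wid}
 w\,(x+y-z_1-z_2)=z_1z_2-xy.
\end{equation}

Let $T_J$ be linear maps from matrices on $C$ to matrices on $J$. We say
that a weight $f$ \emph{contracts by $c$} if
$\sum_J\norm{T_JF}_f^2\leq c\norm F_f^2$ for all $F$.

\begin{lemma}[Strict comparison]\label{lem:strict}
Let $c>0$, $0<\theta<1$, and $M\geq t_C^2/(u_Cv_C)$. If $x$ and $y$
contract by $c$, and $\ell$ and $k$ contract by $c\theta$, then $w$
contracts by $c\theta'$, where
\[
 \theta'=\sup_{0<s\leq M}\frac{\Lambda(s,\theta)}{\Lambda(s,1)}<1.
\]
\end{lemma}

\begin{proof}
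Rescale the maps so that $c=1$. Call a triple $(f_A,f_B,f_C)$ of positive
weights admissible if $\sum_J\norm{T_JF}_{f_J}^2\leq\norm F_{f_C}^2$ for
all $F$. This condition is linear in the weights. Passing to adjoints, it
is equivalent to
\[
 \Bigl\lVert\sum_JT_J^\dagger Y_J\Bigr\rVert_{1/f_C}^2
 \leq\sum_J\norm{Y_J}_{1/f_J}^2\qquad\text{for all }Y_A,Y_B,
\]
which is linear in their reciprocals. Admissibility is thus preserved by
positive integrals of weights and by positive integrals of reciprocals.
By \eqref{eq:means}, the logarithmic mean of two admissible triples is
admissible, and so is $(h,h,h)$.

The triples $(\ell,\ell,\theta\ell)$ and $(k,k,\theta k)$ are admissible
by assumption. For $r\geq0$, so is the triple which equals
$\Lambda(h+r\ell,k+r\ell)$ on the inputs and
$\Lambda(h+\theta r\ell,\theta(k+r\ell))$ on $C$. On $C$ we have
$h\leq\ell\leq Mk$ and $M\geq1$, so $h+r\ell\leq M(k+r\ell)$. Monotonicity
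and homogeneity of $\Lambda$ give
\[
 \Lambda\bigl(h+\theta r\ell,\theta(k+r\ell)\bigr)
 \leq\theta'\Lambda(h+r\ell,k+r\ell).
\]
Integrating reciprocals as in \eqref{eq:w} shows that $(w,w,\theta'w)$ is
admissible. Finally, $\Lambda(s,\theta)/\Lambda(s,1)$ is continuous, is
less than one, and tends to $\theta$ as $s\to0$. Hence $\theta'<1$.
\end{proof}

\subsection{Completing the square}

Fix $X$ and drop it from the notation. For pairs of matrices define
\[
 Q(F_1,F_2)=\norm{F_1}_{y+z_1}^2+\norm{F_2}_{x+z_2}^2+\norm{F_1-F_2}_w^2.
\]
Given a matrix $\hat d$, put
$\hat\partial\sigma=\eps(v\hat d\sigma-u\sigma\hat d)$ and
\[
 F_1^*=\frac{z_2-x}{z_2-z_1}\cdot\hat d,\qquad
 F_2^*=\frac{y-z_1}{z_2-z_1}\cdot\hat d,\qquad
 G=F_1^*-F_2^*,\qquad I=Q(F_1^*,F_2^*).
\]

\begin{lemma}\label{lem:square}
For all $F_1,F_2$ and real $s$,
\begin{equation}\label{eq:square}
 2s\operatorname{Re}\ip{F_1+F_2}{\hat\partial\sigma}
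 =s^2I+Q(F_1,F_2)-Q(F_1-sF_1^*,F_2-sF_2^*).
\end{equation}
With $K=-\log\sigma$, we have $F_1^*+F_2^*=\hat d+\eps t[K,\hat d]$ and
\begin{align}
 I&=\ip{F_1^*+F_2^*}{\hat\partial\sigma}
 =\sum_{\alpha,\beta}(vy-ux)\Bigl(\eps+t\log\frac yx\Bigr)
   |\hat d_{\alpha\beta}|^2,\label{eq:I}\\
 \norm G_w^2&=\norm{\hat d}_{\mathsf r}^2,\qquad
 \mathsf r=\Bigl(uv-\frac{t^2xy}{\ell^2}\Bigr)
           \Bigl(x+y-\frac{(u+v)\ell}t\Bigr).\label{eq:r}
\end{align}
\end{lemma}

\begin{proof}
Let $f_1,f_2$ be the multipliers that define $F_1^*,F_2^*$. By
\eqref{eq:wid}, $w(f_1-f_2)=(xy-z_1z_2)/(z_2-z_1)$. Hence
\[
 (y+z_1)f_1+w(f_1-f_2)=(x+z_2)f_2-w(f_1-f_2)
 =\frac{yz_2-xz_1}{z_2-z_1}=\eps(vy-ux).
\]
The sesquilinear form of $Q$ thus pairs $(F_1,F_2)$ with $(F_1^*,F_2^*)$
to give $\ip{F_1+F_2}{\hat\partial\sigma}$. This proves \eqref{eq:square}
and the first equality in \eqref{eq:I}. Since $z_2-z_1=\eps\ell/t$, we
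have $f_1+f_2=1+\eps t\log(y/x)$ and $w(f_1-f_2)^2=\mathsf r$, which give
the remaining formulas.
\end{proof}

The function $\mathsf r\geq0$ is homogeneous of degree one. It extends
continuously to the axes, where it equals $uv(x+y)$. The functions
$s^2/\sinh^2s$ and $s\coth s$ are strictly monotone in $|s|$, so
\begin{equation}\label{eq:zeros}
 \mathsf r(x,y)=0\quad\Longleftrightarrow\quad(x-qy)(y-qx)=0,
 \qquad q=\frac{N_X}{N_X+1}.
\end{equation}

\subsection{From minimality to the ladder property}

The next statement allows an energy penalty, which we need for the
inequality. It also allows varying parameters, which we need for pure
inputs.

\begin{proposition}\label{prop:main}
Let $N$ be nondegenerate and $\gamma\geq0$. Let $\rho=(\rho_A,\rho_B)$ be
a pair of centered finite-energy states with output $\rho_C$. Suppose
there are parameter pairs $N^{(n)}\to N$, with $N_J^{(n)}\geq1/n$ for
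large $n$, such that $\G_n=\D_{N^{(n)}}+\gamma\E_{N^{(n)}}$ satisfies
\begin{equation}\label{eq:almost}
 \G_n(\rho)\leq\inf\G_n+O(1/n),
\end{equation}
the infimum being over finite-energy pairs. Then $\gamma\E_N(\rho)\leq0$.
If $\gamma=0$, each $\rho_X$ with $N_X>0$ is a ladder state with
parameter $N_X$.
\end{proposition}

\begin{proof}
Until the last step, all parameters are those of $N^{(n)}$. Asymptotic
notation refers to $n\to\infty$, with constants depending on
$m,\eta,\gamma,\rho$ and the parameter sequence. The $t_X$ are bounded,
$t_C$ is bounded away from zero, and $1/t_J\leq\log(n+1)$.

\paragraph{1. Pass to a finite-dimensional problem.}
Let $\Pi$ be the projection onto $H\leq n$ on any of the three systems,
and let $\kappa=(\log n)^{-3}$. For states $\sigma=(\sigma_A,\sigma_B)$
supported on $\Pi$, with output $\omega$, put
\[
 \sigma_C=\Pi\omega\Pi+n^{-m-4}\Pi,\qquad
 S(\sigma_C)=-\Tr\sigma_C\log\sigma_C.
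\]
Let $\hat\D$ be \eqref{eq:D} with $S(\sigma_C)$ in place of $S(\omega)$.
Minimize, over such pairs, the function
\[
 \F(\sigma)=\hat\D(\sigma)+(\gamma+\kappa^2)\E(\sigma)
 +\sum_J\eta_J\bigl(n^{-8}\Tr\sigma_JH^{16}
      +\kappa\norm{\sigma_J-\rho_J}_2^2\bigr).
\]
A minimizer exists by compactness, and $\sigma$ now denotes one. Each
$\sigma_J$ is positive definite on the range of $\Pi$. Otherwise, mixing
in a fraction $s$ of the maximally mixed state would raise $S(\sigma_J)$
by order $s\log(1/s)$, while all other terms change by $O(s)$ at
fixed~$n$.

A hat on a product of mode operators means that each factor $d$ is
replaced by $\hat d=\Pi d\Pi$; the hat of the identity is $\Pi$. This
defines $\hat\partial_{X,j}$ and $\hat\LL_X$. Appendix~\ref{app:trunc}
shows that any pair supported on $\Pi$ with
\begin{equation}\label{eq:moment}
 \Tr\sigma_JH^{16}=O(n^8\log n)
\end{equation}
satisfies $S(\sigma_C)=S(\omega)+O(1/n)$ and
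\begin{equation}\label{eq:trunc}
 \norm{p\sigma_Jp'-\hat p\sigma_J\hat p'}_1
 +\norm{p\omega p'-\hat p\sigma_C\hat p'}_1=O(n^{-2})
\end{equation}
for all products $p,p'$ of mode operators of total degree at most two.

\paragraph{2. Locate the minimizer.}
Let $\rho_J'$ be the normalized compression of $\rho_J$ to
$H\leq n^{1/4}$. Its energy is at most that of $\rho_J$, and
$\norm{\rho'_J-\rho_J}_1=O(n^{-1/8})$ by Markov's inequality and gentle
measurement. Moreover $\Tr\rho_J'H^{16}\leq n^4$. Applying
\eqref{eq:winter} to the inputs and to the output gives
\[
 \F(\sigma)\leq\F(\rho')\leq\G_n(\rho)+\kappa^2\E(\rho)+O(n^{-1/9}).
\]
In particular $\F(\sigma)$ is bounded above. The entropies in $\hat\D$
are $O(\log n)$, so the minimizer satisfies \eqref{eq:moment}. Therefore
$\hat\D(\sigma)=\D(\sigma)+O(1/n)$, and \eqref{eq:almost} gives
\[
 \kappa^2\E(\sigma)+\kappa\sum_J\eta_J\norm{\sigma_J-\rho_J}_2^2
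 \leq\kappa^2\E(\rho)+O(n^{-1/9}).
\]
Since $\E$ is bounded below and $n^{-1/9}=o(\kappa^2)$, the energies of
$\sigma_J$ stay bounded and $\norm{\sigma_J-\rho_J}_2\to0$. By compactness
and \eqref{eq:trunc}, each $\sigma_X$ converges to $\rho_X$ in trace
norm, with bounded energy. All first moments tend to zero.

\paragraph{3. Use the second variation.}
For a matrix $F=\Pi F\Pi$ on $C$, define
\[
 T_JF=\Pi\,\B_J^\dagger(F)\,\Pi-(\Tr\omega F)\,\Pi,
 \qquad\text{so that}\quad\Tr\sigma_JT_JF=0.
\]
Consider the form $\Tr(\sigma_A\otimes\sigma_B)F^\dagger F'$. The
operators $T_AF\otimes I$ and $I\otimes T_BF$ are orthogonal for it, and
their pairings with $F$ are $\norm{T_JF}_y^2$. Bessel's inequality gives
$\sum_J\norm{T_JF}_y^2\leq\Tr\omega F^\dagger F\leq\norm F_y^2$.
Applying this to $F^\dagger$, we see that both $x$ and $y$ contract
by~$1$.

The second derivative of the entropy in a Hermitian direction $Y$ is
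$-\norm Y_{1/\ell}^2$. Vary only $\sigma_J$, in a traceless Hermitian
direction $Y$ supported on $\Pi$. Minimality gives
\[
 t_C\norm{\Pi\B_J(Y)\Pi}_{1/\ell}^2
 \leq\eta_Jt_J\norm Y_{1/\ell}^2+2\eta_J\kappa\norm Y_2^2
 \leq c_n\eta_Jt_J\norm Y_{1/\ell}^2,
\]
where $c_n=1+2\kappa\log(n+1)$ and we used $\ell\leq1$. As $\ell$ is
symmetric, the bound extends to all traceless $Y$. Take
$Y=\ell\cdot T_JF$, which is traceless. Then
$\norm Y_{1/\ell}^2=\norm{T_JF}_\ell^2=\ip{\B_J(Y)}F$, and
Cauchy--Schwarz yields
\begin{equation}\label{eq:sdpi}
 \norm{T_JF}_\ell^2\leq c_n\frac{\eta_Jt_J}{t_C}\norm F_\ell^2.
\end{equation}
By \eqref{eq:uv} and \eqref{eq:sdpi}, the weights $z_1$ and $z_2$
contract by $c_n$. By \eqref{eq:slack} and continuity in the parameters,
$\ell$ and $k$ contract by $c_n\theta$, with one $\theta<1$ for all large
$n$. Lemma~\ref{lem:strict} shows that $w$ contracts by $c_n\theta'$,
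with $\theta'<1$ independent of $n$. Altogether,
\begin{equation}\label{eq:Qcontract}
 \sum_JQ_J(T_JF_1,T_JF_2)
 \leq c_n\bigl[Q_C(F_1,F_2)-(1-\theta')\norm{F_1-F_2}_w^2\bigr].
\end{equation}

\paragraph{4. Use the first variation.}
Apply Lemma~\ref{lem:square} to $\hat d_{X,j}$, call the resulting
objects $I_{X,j}$ and $G_{X,j}$, and set $I_X=\sum_jI_{X,j}$. In the
eigenbasis of $\sigma_X$,
\[
 \Tr K_X\hat\LL_X\sigma_X
 =\sum_j\sum_{\alpha,\beta}(v_Xy-u_Xx)\log\frac yx\,
   |(\hat d_{X,j})_{\alpha\beta}|^2.
\]
Let $e_J=\Tr\sigma_JH-mN_J$ and $e_C=\Tr\omega H-mN_C$. For either sign,
$\eps\sum_j(vd_j^\dagger d_j-ud_jd_j^\dagger)=H-mN_X$. Thus
\eqref{eq:I} and \eqref{eq:trunc} give
\begin{equation}\label{eq:production}
 I_X=t_X\Tr K_X\hat\LL_X\sigma_X+e_X+o(1).
\end{equation}
Because the means tend to zero, \eqref{eq:outputs} gives
$e_C=\sum_J\eta_Je_J+o(1)$. Also $\norm{K_C}=O(\log n)$, so \eqref{eq:I}
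and the energy bound give $I_C=O(\log n)$. Consequently
\begin{equation}\label{eq:small}
 (c_n-1)I_C=O(1/\log n).
\end{equation}

The derivative of $\F$ vanishes in the direction
$(\hat\LL_A\sigma_A,\hat\LL_B\sigma_B)$. By \eqref{eq:intertwine} and
\eqref{eq:trunc}, the induced derivative of $\sigma_C$ equals
$\hat\LL_C\sigma_C$ up to $O(n^{-2})$ in trace norm. Hence the derivative
of $\hat\D$ is $I_C-\sum_J\eta_JI_J+o(1)$, by \eqref{eq:production}.
For the penalties, Appendix~\ref{app:trunc} gives
\begin{equation}\label{eq:penalties}
 \Tr H\hat\LL_J\sigma_J\leq-e_J,\qquad
 \Tr H^{16}\hat\LL_J\sigma_J\leq O(1),\qquad
 \Tr(\sigma_J-\rho_J)\hat\LL_J\sigma_J=O(1).
\end{equation}
We conclude that
\begin{equation}\label{eq:firstvar}
 \sum_J\eta_JI_J-I_C\leq-\gamma\E(\sigma)+o(1).
\end{equation}

\paragraph{5. Isolate the remainder.}
Fix $j$ and omit it from the mode operators and from $G_{X,j}$. Let
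$F_1,F_2$ be the matrices $F_1^*,F_2^*$ for $C$. Their sum
$F=\hat d_C+t_C[K_C,\hat d_C]$ has norm $O(\sqrt n\log n)$. Moreover
$\Tr\sigma_CF=\Tr\sigma_C\hat d_C$, so $\Tr\omega F=O(1)$, while
$\Tr\hat\partial_J\sigma_J=\Tr\sigma_Jd_J=o(1)$. By
\eqref{eq:intertwine} and \eqref{eq:trunc},
\[
 I_{C,j}=\ip F{\hat\partial_C\sigma_C}
 =\sum_J\sqrt{\eta_J}\,\ip{T_JF}{\hat\partial_J\sigma_J}+o(1).
\]
Apply \eqref{eq:square} on each input with $s=\sqrt{\eta_J}$, and keep
only the $w$-term of its last quadratic form:
\[
 2I_{C,j}\leq\sum_J\Bigl[\eta_JI_{J,j}+Q_J(T_JF_1,T_JF_2)
 -\norm{T_JG_C-\sqrt{\eta_J}\,G_J}_w^2\Bigr]+o(1).
\]
Insert \eqref{eq:Qcontract}, sum over $j$, and use \eqref{eq:small} and
\eqref{eq:firstvar}. The result is
\begin{equation}\label{eq:remainder}
 (1-\theta')\sum_j\norm{G_{C,j}}_w^2
 +\sum_{J,j}\norm{T_JG_{C,j}-\sqrt{\eta_J}\,G_{J,j}}_w^2
 \leq-\gamma\E(\sigma)+o(1).
\end{equation}
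The left side is nonnegative, so lower semicontinuity of the energy gives
$\gamma\E_N(\rho)\leq0$. If $\gamma=0$, the left side tends to zero.
Since $w$ contracts by $c_n$, we then have $\norm{G_{X,j}}_w\to0$ for all
$X$ and $j$.

\paragraph{6. Take the limit.}
Let $\gamma=0$, and fix $X$ whose limiting parameter $N_X$ is positive.
Put $q=N_X/(N_X+1)$ and $f(x,y)=(x-qy)(y-qx)$. On the segment $x+y=1$,
$x,y\geq0$, the functions $\mathsf r$ converge uniformly to a function
with the same zeros as $f$, by \eqref{eq:zeros}. Homogeneity shows that
for each $\epsilon>0$ there is $C_\epsilon$ such that, for large $n$,
\[
 f^2\leq\epsilon(x+y)+C_\epsilon\mathsf r\qquad(0\leq x,y\leq2).
\]
The energy bound controls $\norm{\hat d}_{x+y}$, and
$\norm{\hat d}_{\mathsf r}\to0$ by \eqref{eq:r}. Therefore
\[
 f\cdot\hat d=(1+q^2)\sigma_X\hat d\sigma_X
 -q\bigl(\sigma_X^2\hat d+\hat d\sigma_X^2\bigr)\longrightarrow0
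\]
in Hilbert--Schmidt norm. Take matrix elements between number states
$\psi,\psi'$. The last two terms converge because $\sigma_X\to\rho_X$.
For the first, $\hat d\sigma_X\psi'$ is bounded and converges
coordinatewise, hence weakly, to $d\rho_X\psi'$. Together with the
adjoint relation, this gives
\[
 (1+q^2)\rho_XL\rho_X=q\bigl(\rho_X^2L+L\rho_X^2\bigr)
\]
for every linear combination $L$ of quadratures. If
$\rho_X\psi=\lambda\psi$ with $\lambda>0$, then $\psi$ lies in the domain
of $L$, and the identity says
$(\rho_X-q\lambda)(\lambda-q\rho_X)L\psi=0$. This is \eqref{eq:ladder}.
\end{proof}

\section{Gaussian characterization and proofs of the theorems}\label{sec:gauss}

In the next two subsections, $N$ is nondegenerate and
$\rho_A,\rho_B,\rho_C$ are ladder states with parameters $N_A,N_B,N_C$,
where $\rho_C$ is the output of the first two. Fix a nonzero
$\xi\in\R^{2m}$, and put $L_X=\xi^T\tilde R_X$ and $L_E=\xi^T\tilde R_E$.

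\subsection{Conjugate quadratures add}

Let $\V_X$ be the algebraic span of the eigenvectors of $\rho_X$ with
positive eigenvalues. If $N_X>0$, then $L_X=L^++L^-$ on $\V_X$, where
$L^\pm$ multiplies eigenvalues by $q^{\pm1}$. The two parts preserve
$\V_X$ and are mutually adjoint there. If $N_X=0$, set $L^+=L_X$,
$L^-=0$, and $q=0$. In both cases define
\[
 L_X^\circ=i(L^+-L^-)\qquad\text{on }\V_X.
\]
This operator is symmetric on $\V_X$; for a pure state this follows from
centering. Comparing matrix elements, with $(1+q)/(1-q)=2\nu_X$, gives
\begin{equation}\label{eq:sld}
 \{L_X^\circ,\rho_X\}=2\nu_X\,i[L_X,\rho_X],\qquad
 \norm{L_X^\circ\rho_X^{1/2}}_2^2=\xi^T\tilde V_X\xi,\qquad
 \Tr L_X^\circ\rho_X=0,
\end{equation}
where $\rho_XL_X^\circ$ means $(L_X^\circ\rho_X)^\dagger$. Thus
$L_X^\circ$ is a multiple of a symmetric logarithmic derivative. The
following lemma expresses equality in the corresponding Stam inequality.

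\begin{lemma}\label{lem:add}
Let $P=\sum_J\eps_J\sqrt{\eta_J}\,L_J^\circ$. There are bounded Hermitian
operators $Y_n$ of the system $C$ such that $Y_n\Psi\to P\Psi$ for every
$\Psi\in\V_A\otimes\V_B$.
\end{lemma}

\begin{proof}
Let $Y_n$ be the compression of $L_C^\circ$ to the eigenspaces of
$\rho_C$ with eigenvalue at least $1/n$. Then
$\norm{(Y_n-L_C^\circ)\rho_C^{1/2}}_2\to0$. Put
$\Gamma=\rho_A\otimes\rho_B$. By \eqref{eq:sld},
$\norm{P\Gamma^{1/2}}_2^2=\sum_J\eta_J\xi^T\tilde V_J\xi=\xi^TV_C\xi$.
By \eqref{eq:sld} and \eqref{eq:comm},
\[
 \B(\{P,\Gamma\})=\sum_J2\eta_J\nu_J\,i[L_C,\rho_C]=\{L_C^\circ,\rho_C\}.
\]
Expanding the squares now gives
$\norm{(Y_n-P)\Gamma^{1/2}}_2=\norm{(Y_n-L_C^\circ)\rho_C^{1/2}}_2\to0$.
Every vector of $\V_A\otimes\V_B$ lies in the range of $\Gamma^{1/2}$.
\end{proof}

\subsection{Commutation with the discarded output}

\begin{proposition}\label{prop:gauss}
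We have $V_A/\nu_A=\tilde V_B/\nu_B$. If $N\neq(0,0)$, both inputs are
Gaussian, and this common matrix is $\Sp\Sp^T$ for a symplectic $\Sp$.
\end{proposition}

\begin{proof}
Each $Y_n$ commutes with $L_E$. Lemma~\ref{lem:add} therefore gives
\[
 \ip{L_E\Psi}{P\Psi'}=\ip{P\Psi}{L_E\Psi'}
 \qquad(\Psi,\Psi'\in\V_A\otimes\V_B).
\]
Define a form on $\V_J$ by
\[
 \mathsf c_J(\psi,\psi')
 =\frac{\ip{L_J\psi}{L_J^\circ\psi'}-\ip{L_J^\circ\psi}{L_J\psi'}}{2i}
 =\ip{L^+\psi}{L^+\psi'}-\ip{L^-\psi}{L^-\psi'}.
\]
Insert product vectors and \eqref{eq:outputs} into the preceding
identity. Terms containing one operator from each input cancel by
symmetry. What remains is
\[
 \mathsf c_A(\psi_A,\psi_A')\ip{\psi_B}{\psi_B'}
 =\ip{\psi_A}{\psi_A'}\,\mathsf c_B(\psi_B,\psi_B').
\]
Both forms are thus the same multiple $\mathsf c$ of the inner product.
The numbers $\norm{L^\pm\rho_J^{1/2}}_2^2$ have sum $\xi^T\tilde V_J\xi$,
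and the one with the minus sign is $q$ times the other. Averaging
$\mathsf c_J$ in $\rho_J$ gives
$\mathsf c=\xi^T\tilde V_J\xi/(2\nu_J)>0$ for both $J$. As $\xi$ is
arbitrary, the first claim follows.

Suppose $N_J>0$. Then $[L^-,L^+]=\mathsf c$ on $\V_J$. The operator
$L^+L^-/\mathsf c$ is Hermitian on each of the finite-dimensional
eigenspaces of $\rho_J$ in $\V_J$. Every vector of $\V_J$ is annihilated
by a power of $L^-$, since eigenvalues of $\rho_J$ are at most one. By
the usual oscillator argument, $L^+L^-/\mathsf c$ has eigenvalues
$r=0,1,\ldots$, and $L^+/\sqrt{\mathsf c(r+1)}$ maps the joint eigenspace
$(\lambda,r)$ unitarily onto the joint eigenspace $(q\lambda,r+1)$. Level
$r$ therefore has probability $(1-q)q^r$.

In a unit vector of level $r$, the moments of $L_J$ are those of
$\sqrt{\mathsf c}\,(a+a^\dagger)$ in the $r$th number state. That law has
Gaussian tails, so its moments determine it. Summing over $r$, the law of
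$L_J$ in $\rho_J$ is that of $\sqrt{\mathsf c}\,(a+a^\dagger)$ in a
one-mode thermal state, which is normal. This holds for every $\xi$, so
$\rho_J$ is Gaussian.

Consider a Williamson mode of $\rho_J$ with photon number $N'$. Its
quadratures send the ground state of all the Williamson modes to an
eigenvector whose eigenvalue is smaller by the factor $N'/(N'+1)$. The
ladder property forces $N'=N_J$. Hence $V_J/\nu_J$ has the form
$\Sp\Sp^T$. So does $\tilde V_J/\nu_J$, because $\Z\Sp\Z$ is symplectic.

If the other input has a positive parameter, the same argument applies
to it. If its parameter is zero, the first claim shows that its
covariance is that of a pure Gaussian state. It then has no photons in
the corresponding Williamson modes, so it is that Gaussian state.
\end{proof}

\subsection{The inequality}

\begin{proposition}\label{prop:ineq}
For every $\eta\neq1$ and every parameter pair $N$, we have $\D_N\geq0$
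on all finite-energy pairs.
\end{proposition}

\begin{proof}
By continuity in $N$, we may assume that $N$ is nondegenerate and that
$N_A,N_B>0$. Let $\gamma>0$. Entropy grows at most logarithmically with
energy, so the sublevel sets of $\D_N+\gamma\E_N$ have bounded energy.
By compactness and \eqref{eq:winter}, there is a minimizer
$\rho^\gamma$. It is centered, since centering preserves $\D_N$ and
lowers the energy. Proposition~\ref{prop:main} with $N^{(n)}=N$ gives
$\E_N(\rho^\gamma)\leq0$.

The energies are thus bounded uniformly in $\gamma$. Along a sequence
$\gamma\to0$, the pairs $\rho^\gamma$ converge to a centered
finite-energy pair $\rho$. For any finite-energy pair $\sigma$, letting
$\gamma\to0$ in
\[
 \D_N(\rho^\gamma)+\gamma\E_N(\rho^\gamma)
 \leq\D_N(\sigma)+\gamma\E_N(\sigma)
\]
shows that $\rho$ minimizes $\D_N$. Apply Proposition~\ref{prop:main}
with $\gamma=0$, and then Proposition~\ref{prop:gauss}. The pair $\rho$
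is Gaussian with $\tilde V_J=\nu_J\Sp\Sp^T$. The calculation of
Section~\ref{sec:first} gives $\D_N(\rho)=0$.
\end{proof}

Choosing $N_J=N(J)$ proves \eqref{eq:amp} and recovers \eqref{eq:epni}.
The latter is trivial when $N_C=0$.

\subsection{Proof of Theorems~\ref{thm:bs} and~\ref{thm:amp}}

\begin{proof}
Only the necessity of the equality conditions remains. Let $\rho$ be an
equality pair. Center it, which changes no entropy, and put $N_J=N(J)$.

\paragraph{1. Equal entropies at a beam splitter.}
If $N$ is degenerate, then $S(C)=S(A)=S(B)$. By
\cite[Theorem~1]{Li}, independent finite-energy inputs with $0<\eta<1$
and $S(C)=\eta S(A)+(1-\eta)S(B)$ are Gaussian with $V_A=V_B$. This is
case~(i) of Theorem~\ref{thm:bs}.

\paragraph{2. All other cases with a mixed input.}
Let $N$ be nondegenerate and put $N_J^{(n)}=N_J+1/n$. We claim that
$\D_{N^{(n)}}(\rho)=O(1/n)$. Each bracket in \eqref{eq:D} vanishes at
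$N$, and is smooth in its parameter where that parameter is positive.
If $N_J=0$, the corresponding term is
$\eta_Jm\,g(1/n)/\log(n+1)=O(1/n)$. This proves the claim, and
Proposition~\ref{prop:ineq} gives \eqref{eq:almost} with $\gamma=0$.

By Proposition~\ref{prop:main}, the three states are ladder states; an
input with $N_J=0$ is one because it is pure. If $N\neq(0,0)$,
Proposition~\ref{prop:gauss} gives the stated form of the inputs.

\paragraph{3. Two pure inputs at an amplifier.}
Let $\eta>1$ and $N=(0,0)$, with joint input vector $\Psi$. We use a
constant-regression argument of the classical kind~\cite{KLR}. Here
$P\Psi=i(\sqrt{\eta_A}L_A-\sqrt{\eta_B}L_B)\Psi$ and
$L_E=\sqrt{\eta_B}L_A+\sqrt{\eta_A}L_B$. Since $Y_n$ commutes with
$e^{isL_E}$, Lemma~\ref{lem:add} gives
$\ip{P\Psi}{e^{isL_E}\Psi}=\ip\Psi{e^{isL_E}P\Psi}$. In terms of
$\varphi_J(s)=\Tr\rho_Je^{isL_J}$, this reads
\[
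 \sqrt{\eta_A}\,\varphi_A'(\sqrt{\eta_B}s)\,\varphi_B(\sqrt{\eta_A}s)
 =\sqrt{\eta_B}\,\varphi_A(\sqrt{\eta_B}s)\,\varphi_B'(\sqrt{\eta_A}s).
\]
Near zero define $\psi_J(s)=s^{-2}\log\varphi_J(s)$. It is continuous at
zero, because $L_J$ is centered and has finite variance. Dividing by the
two characteristic functions and integrating yields
\[
 \psi_B(s)=\psi_A(\vartheta s),\qquad
 \vartheta=\sqrt{\eta_B/\eta_A}<1.
\]
The joint output is pure, so $S(E)=S(C)$. By \eqref{eq:outputs}, $E$ is
the retained output of the exchanged pair $(\rho_B,\rho_A)$. That pair
therefore also attains equality. Applying the same argument to it, with
$\Z\xi$ in place of $\xi$, gives $\psi_A(s)=\psi_B(\vartheta s)$.

Hence $\psi_J(s)=\psi_J(\vartheta^2s)$, and iteration shows that $\psi_J$
is constant near zero. A characteristic function that is Gaussian near
zero has Gaussian moments, and so belongs to a normal law. As $\xi$ is
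arbitrary, both inputs are pure Gaussian states. Then
$V_A=\frac12\Sp\Sp^T$ for a symplectic $\Sp$, and $\tilde V_B=V_A$ by
Proposition~\ref{prop:gauss}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cmoe}]
The lower bound is \eqref{eq:epni} or \eqref{eq:amp}. Since
$V_B=(N+\frac12)I$, each equality condition in the two theorems reduces
to the requirement that $\rho_A$ be Gaussian with $V_A=(N'+\frac12)I$.
\end{proof}

\section{Discussion}\label{sec:disc}

The equality class has two parts, and they arise from different
mechanisms. When a beam splitter receives inputs of equal entropy,
equality means that its outputs are independent, and any common
covariance matrix is allowed. In every other case the inequalities
\eqref{eq:slack} are strict. They impose a single spectral ratio on all
modes, so only a common squeezing and the displacements remain free.

The classification implies a qualitative stability statement. On pairs
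of energy at most $\mathsf E$, the gap in \eqref{eq:epni} or
\eqref{eq:amp} is a continuous function on a compact set. A sufficiently
small gap therefore forces a pair to be close, in trace norm, to one of
the pairs in Theorem~\ref{thm:bs} or~\ref{thm:amp}. We have not obtained
a rate. Inequality \eqref{eq:remainder} suggests a starting point, but
Proposition~\ref{prop:gauss} uses the exact ladder property, and the gain
$1-\theta'$ vanishes as the parameters become degenerate. Inputs of
finite entropy and infinite energy are also outside our argument, as are
couplings whose coefficients vary from mode to mode.

\section{Declaration of AI use}
This paper was written by an AI system. Its arguments are analytic, and
no numerical or machine verification is claimed for them.

\appendix
\section{Truncation estimates}\label{app:trunc}

\subsection{Mode operators and output entropy}
Assume \eqref{eq:moment}. The operator $H_C^8$ is a polynomial of degree
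$16$ in the input mode operators, so
$\norm{H_C^8\psi}\leq C\norm{(H_A+H_B+1)^8\psi}$. Hence $\omega$ also
satisfies \eqref{eq:moment}.

Let $\varsigma$ be one of $\sigma_A,\sigma_B,\omega$, and let $p$ have
degree at most two. Both $\norm{p\psi}$ and $\norm{\hat p\psi}$ are at
most $C\norm{(H+1)\psi}$, and $p-\hat p$ vanishes on the subspace
$H\leq n-2$. It follows that
\[
 \norm{(p-\hat p)\varsigma^{1/2}}_2
 \leq Cn^{-7}(\Tr\varsigma H^{16})^{1/2}=O(n^{-3}\sqrt{\log n}).
\]
By Jensen's inequality, $\norm{p\varsigma^{1/2}}_2$ and
$\norm{\hat p\varsigma^{1/2}}_2$ are $O(n^{3/4})$. H\"older's inequality
gives $\norm{p\varsigma p'-\hat p\varsigma\hat p'}_1=O(n^{-2})$. Since
$\Tr\Pi=O(n^m)$, the term $n^{-m-4}\Pi$ in $\sigma_C$ contributes only
$O(n^{-3})$. This proves \eqref{eq:trunc}.

In particular $\norm{\sigma_C-\omega}_1=O(n^{-2})$. Both $\omega$ and
$\sigma_C/\Tr\sigma_C$ have energy $O(n)$, so their entropies differ by
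$O(n^{-2}\log n)$, by \eqref{eq:winter}. Removing the normalization
changes the entropy by the same order.

\subsection{Derivatives of the penalties}
On the range of $\Pi$, the adjoint of $\hat\LL_J$ acts on functions of
$H$ by
\[
 f(H)\longmapsto(N_J+1)H\,[f(H-1)-f(H)]
 +N_J(H+m)\mathbf 1_{H<n}\,[f(H+1)-f(H)].
\]
For increasing $f$, removing the indicator gives an upper bound. For
$f(H)=H$ this bound is $mN_J-H$. For $f(H)=H^{16}$ it is a polynomial
with leading term $-16H^{16}$ and bounded coefficients, so it is bounded
above uniformly in $n$. These are the first two claims of
\eqref{eq:penalties}.

For the third, let $\varsigma$ be $\sigma_J$ or $\rho_J$, and let
$\hat d$ be any truncated creation or annihilation operator. Then
\[
 |\Tr\varsigma\hat d\sigma_J\hat d^\dagger|
 \leq\norm{\hat d\sigma_J^{1/2}}_2^2,\qquad
 |\Tr\varsigma\hat d^\dagger\hat d\sigma_J|
 \leq\norm{\hat d\varsigma}_2\norm{\hat d\sigma_J}_2.
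\]
The energy bounds of Step~2 in the proof of Proposition~\ref{prop:main}
control both right sides.

\section{The Stieltjes representation}\label{app:stieltjes}

We prove Lemma~\ref{lem:stieltjes}. The conformal map is the one used
in~\cite{OAI}; we then read the measure from its boundary values.

For $\tau>0$ let $\xi(\tau)\in(\pi/2,\pi)$ solve
$\xi\tan\xi=-\tau\tanh\tau$. This function is smooth and decreases from
$\pi$ to $\pi/2$. Put
$D=\{\xi+i\tau:\tau>0,\ 0<\xi<\xi(\tau)\}$. For $\theta=\xi+i\tau$,
\begin{align*}
 |\theta|^2\,\frac{\sin\theta}\theta
 &=(\xi\sin\xi\cosh\tau+\tau\cos\xi\sinh\tau)
  +i(\xi\cos\xi\sinh\tau-\tau\sin\xi\cosh\tau),\\
 \operatorname{Im}(\theta\cot\theta)
 &=\frac{\tau\sin2\xi-\xi\sinh2\tau}{\cosh2\tau-\cos2\xi}<0
 \qquad(\xi,\tau>0).
\end{align*}
On $D$, the first expression has positive real part and negative
imaginary part. Hence $\zeta(\theta)=\theta^2/\sin^2\theta$ maps $D$ into
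the upper half-plane. The map is proper: it sends $\partial D$ into
$\R\cup\{\infty\}$, and $\zeta\to0$ as $\tau\to\infty$. A critical point
would satisfy $\theta\cot\theta=1$, so there is none in $D$ or on its
curved side. Thus $\zeta$ is a covering of the half-plane, and therefore
a conformal bijection.

The imaginary side of $D$ is mapped bijectively onto $(0,1]$, and the
side $[0,\pi)$ onto $[1,\infty)$. On the curved side $\zeta$ is negative
and has no critical point, so it increases strictly from $-\infty$ to $0$
with $\tau$. The inverse map consequently extends continuously to
$\R\setminus\{0\}$. Define $\phi(\zeta)=\theta\cot\theta$. This agrees
with the given function on $(0,1]$ and is real on $(0,\infty)$. By
reflection it is holomorphic on $\C\setminus(-\infty,0]$. From
$\phi^2=\zeta-\theta^2$ and $\sinh\tau\leq|\theta||\zeta|^{-1/2}$, we get
$\phi=O(|\zeta|^{1/2})$ at infinity and $\phi=O(\log(1/|\zeta|))$ at
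zero.

On the curved side, $\theta=i\sqrt r\sin\theta$ with $r=-\zeta>0$. Taking
real parts gives $\xi=-\sqrt r\cos\xi\sinh\tau$. Since
$\phi=i\sqrt r\cos\theta$, we obtain
\[
 \varrho(r):=-\frac1\pi\operatorname{Im}\phi(-r+i0)
 =\frac{\xi(\tau)\coth\tau}\pi.
\]
As $r$ increases, $\tau$ decreases, so $\varrho$ is positive and
increasing. Let $\mu$ be the measure with $\mu([0,r])=\varrho(r)$ for
$r>0$. The growth bounds justify Cauchy's formula on a keyhole contour.
With Tonelli's theorem it gives, for $\zeta>0$,
\[
 -\phi'(\zeta)=\int_0^\infty\frac{\varrho(r)\,\dd r}{(\zeta+r)^2}
 =\int_{[0,\infty)}\frac{\mu(\dd r)}{\zeta+r}.
\]

\end{document}
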